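\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Fs}{F^{\mathrm{sep}}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title[Curves isomorphic over prescribed extensions]
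{Curves that become isomorphic exactly over prescribed extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given finite extensions $L_1,\dots,L_n$ of an arbitrary field $K$, we
construct two regular projective curves over $K$ that become isomorphic
over a field $F$ if and only if some $L_i$ embeds in $F$. The curves are
smooth when the $L_i$ are separable, and we show that smoothness cannot
be achieved in general. This settles a question of Goldstein, Guralnick,
Howe, and Zieve.

We also find the smallest genus of smooth curves with minimal isomorphism
extensions of given coprime degrees $r$ and $s$. Over every number field
it is $1$. Over every finite field with at least $(rs)^2$ elements it lies
between $c\,rs$ and $2rs+1$, where $c>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ and $D$ be curves over a field $K$. Following Goldstein,
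Guralnick, Howe, and Zieve~\cite{GGHZ}, we call $L/K$ a \emph{minimal
isomorphism extension} for $C$ and $D$ if $C_L\cong D_L$ and no smaller
field between $K$ and $L$ has this property. Their main
theorem~\cite[Thm.~1.3]{GGHZ} says that for every prime field $K_0$ and
all coprime $r,s>1$, there are smooth curves over \emph{some} finite
extension of $K_0$ with \emph{some} minimal isomorphism extensions of
degrees $r$ and~$s$. They ask whether all three fields can be prescribed.

\begin{question}[{\cite[Question~1.14]{GGHZ}}]\label{Q:main}
Let $L$ and $M$ be linearly disjoint nontrivial finite extensions of a
field $K$. Is there a pair of smooth curves over $K$ for which both are
minimal isomorphism extensions\/\textup{?}
\end{question}

Our main result prescribes the whole collection of fields over which the
curves become isomorphic, with no hypothesis on the extensions.

\begin{theorem}\label{T:main}
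Let $K$ be a field and let $L_1,\dots,L_n$ be finite extensions of $K$,
with $n\ge1$. There are regular curves $C$ and $D$ over $K$ such that for
every field extension $F/K$ the following are equivalent\/\textup{:}
\begin{itemize}
\item[\textup{(a)}] $C_F$ and $D_F$ are isomorphic\textup{;}
\item[\textup{(b)}] $C_F$ and $D_F$ are birational\textup{;}
\item[\textup{(c)}] some $L_i$ embeds in $F$ over $K$.
\end{itemize}
If every $L_i$ is separable over $K$, then $C$ and $D$ can be taken to be
smooth and of genus at least~$2$.
\end{theorem}

The last statement is a complete classification. If two smooth curves of
genus at least $2$ are twists of one another, then $\Isom(C,D)$ is finite
and \'etale, so it is a disjoint union of schemes $\Spec L_i$ with $L_i/K$
finite and separable, and (a) is equivalent to (c) for these fields.

Of two linearly disjoint nontrivial finite extensions, neither embeds in
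the other. This gives the following.

\begin{corollary}\label{C:main}
The answer to Question~\textup{\ref{Q:main}} is `yes' when $L$ and $M$ are
separable over $K$, and in particular whenever $K$ is perfect. If regular
curves are allowed, it is always `yes'. In both cases one can arrange that
$L$ and $M$ are the only minimal isomorphism extensions, up to isomorphism.
\end{corollary}

For smooth curves the separability hypothesis cannot be removed. Recall
that $K$ is \emph{pseudo-algebraically closed} (PAC) if every geometrically
integral $K$-variety has a rational point.

\begin{theorem}\label{T:PAC}
Over a PAC field, every finite minimal isomorphism extension for a pair of
smooth curves is separable. In every positive characteristic there are
$K$, $L$, and $M$, with $[L:K]$ coprime to $[M:K]$, for which the answer to
Question~\textup{\ref{Q:main}} is `no'.
\end{theorem}

Theorem~\ref{T:main} gives no control of the genus. In the setting
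of~\cite[Thm.~1.3]{GGHZ}, where $K$ is finite over its prime field and only
the degrees are prescribed, we can say how small the genus can be. By an
\emph{$(r,s)$-pair} we mean a pair of smooth curves with minimal
isomorphism extensions of degrees $r$ and $s$.

\begin{theorem}\label{T:genus}
There is an absolute constant $c>0$ such that the following statements hold
for all coprime integers $r,s>1$.
\begin{itemize}
\item[\textup{(a)}] Over every number field there is an $(r,s)$-pair of
genus $1$.
\item[\textup{(b)}] Over every finite field with at least $(rs)^2$ elements
there is an $(r,s)$-pair of genus $2rs+1$.
\item[\textup{(c)}] Every $(r,s)$-pair over a finite field has genus at
least $c\,rs$.
\end{itemize}
\end{theorem}

Statement (a) is optimal, since genus $0$ is excluded
by~\cite[Cor.~1.6]{GGHZ}, and (b) is optimal up to a constant factor by (c).
For comparison, the examples in~\cite{GGHZ} have genus $rs-1$ when the
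characteristic does not divide $rs$ and the base field contains enough roots
of unity, while the modular curves used there for general $r$ and $s$ have
genus greater than $(2rs)^3$.

We deduce (c) from a result on fields of definition. Its proof uses the
classification of finite simple groups, which is needed nowhere else.

\begin{theorem}\label{T:definition}
There is an absolute constant $c'$ such that for every smooth curve of
genus $g\ge2$ over a finite field, the whole geometric automorphism group
is defined over an extension of degree at most $c'g$.
\end{theorem}

Section~\ref{S:twists} attaches twists to permutation sets and proves the
combinatorial lemma behind Theorem~\ref{T:main}. We prove
Theorems~\ref{T:main} and~\ref{T:PAC} in Sections~\ref{S:main}
and~\ref{S:PAC}, and construct the examples of Theorem~\ref{T:genus} in
Section~\ref{S:examples}. Section~\ref{S:groups} contains the group theory
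needed in Section~\ref{S:bound} for Theorems~\ref{T:definition}
and~\ref{T:genus}(c). Section~\ref{S:related} discusses earlier work and
what remains open.

\emph{Conventions.}
A \emph{curve} is a projective geometrically integral scheme of dimension
$1$ over a field. It is \emph{regular} if its local rings are regular; over
a perfect field this is the same as being smooth. We write $\Ks\subset\Kb$
for a separable and an algebraic closure of $K$, and set
$\Gamma_K=\Aut(\Kb/K)$. For an extension $F/K$ we take $\Fb\supset\Kb$, so
that $\Gamma_F$ maps to $\Gamma_K$. The function field of $X_F$ is $F(X)$.
The notation $a\ll b$ means that $a$ is at most an absolute constant
times~$b$.

\section{Twists and permutation sets}\label{S:twists}

Let $K$ be a field with prime field $K_0$. Bragg~\cite[Thm.~1.1]{Bragg}
proves that for every field $k$ and finite group $G$ there are smooth
curves $X/k$ of arbitrarily large genus with
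$\Aut X=\Aut X_{\overline k}\cong G$. Given $N\ge1$, fix such a curve $X$ of
genus at least $2$ for $k=K_0$ and $G=S_N$, and let $S_N$ act on the left on
its function field.

Let $A$ be the set $\{1,\dots,N\}$ with a continuous action
$\rho_A\colon\Gamma_K\to S_N$. For each extension $F/K$, the
\emph{$A$-twisted action} of $\gamma\in\Gamma_F$ on $\Fb(X)$ is its action on
constants followed by $\rho_A(\gamma)$. Galois descent gives a twist $X_A$
of $X_K$ such that $F(X_A)$ is the field of invariants of this action in
$\Fs(X)$. Let $B$ be a second such set. Since $\Aut X_{\Fs}=S_N$, we have:
\begin{equation}\label{E:twist}
\parbox{0.85\textwidth}{The $F$-isomorphisms $F(X_A)\to F(X_B)$ are the
restrictions of those $t\in S_N$ that are $\Gamma_F$-equivariant as maps
$A\to B$.}
\end{equation}

The next lemma supplies the sets that we will use. The labels $\lambda$ and
$\mu$ matter only for inseparable extensions.

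\begin{lemma}\label{L:marks}
Let a finite group $\Delta$ act on a nonempty finite set $\Sigma$. There are
nonempty finite $\Delta$-sets $A$ and $B$ of the same size, and equivariant
maps $\lambda\colon A\to2^\Sigma$ and $\mu\colon B\to2^\Sigma$ to the power
set of $\Sigma$, such that for every subgroup $H\subset\Delta$ and every
$H$-stable subset $R\subset\Sigma$ the following are equivalent\/\textup{:}
\begin{itemize}
\item[\textup{(i)}] there is an $H$-equivariant bijection $t\colon A\to B$
with $\mu(t(a))\setminus R=\lambda(a)\setminus R$ for all $a\in A$\textup{;}
\item[\textup{(ii)}] $H$ fixes a point of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Burnside's marks~\cite{Burnside} in relative form. Let $G$ be a
finite group and $Y$ a finite $G$-set, and consider finite $G$-sets $A$ with
an equivariant map to $Y$. The transitive ones are the maps $G/U\to Y$,
$gU\mapsto gy$, and they correspond to the conjugacy classes of pairs $(U,y)$
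with $y\in Y^U$. Let $m_{U,y}(A)$ be the number of $U$-fixed points of $A$
above $y$. If we order the classes of pairs by $\#U$, the marks of the
transitive objects form a triangular matrix with nonzero diagonal. Therefore
the marks determine $A$ up to isomorphism over $Y$, and every
conjugation-invariant integer-valued function on pairs has a positive
multiple of the form $m(A)-m(B)$.

Taking $G=\Delta$ and $Y=2^\Sigma$, we obtain $A$, $B$, and $\kappa>0$ with
\[
m_{U,J}(A)-m_{U,J}(B)=
\begin{cases}
\kappa(-1)^{\#J}&\text{if $J\subset\Sigma^U$;}\\
0&\text{otherwise.}
\end{cases}
\]
Now view $A$ and $B$ as $H$-sets over $2^{\Sigma\setminus R}$ by means of
$J\mapsto J\setminus R$. Condition (i) says that they are isomorphic. The
difference of their marks at a pair $(U,I)$ is $0$ unless
$I\subset\Sigma^U$, in which case it is
\[
\kappa(-1)^{\#I}\sum_{J'\subset R^U}(-1)^{\#J'}.
\]
If $R^H$ is nonempty, so is $R^U$ for every $U\subset H$, and all these sums
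vanish. If $R^H$ is empty, the difference at $(H,\emptyset)$ is $\kappa$.
This proves the equivalence. The case $H=1$, $R=\Sigma$ gives $\#A=\#B$, and
$A$ is nonempty because $m_{1,\emptyset}(A)\ge\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Let $\Sigma$ be the disjoint union of the sets of $K$-embeddings
$L_i\to\Kb$, and let $\Delta$ be the group of permutations of $\Sigma$
induced by $\Gamma_K$. Take $A,B,\lambda,\mu$ from Lemma~\ref{L:marks}, number
the elements of $A$ and of $B$ from $1$ to $N$, and form the curves $X$,
$X_A$, and $X_B$.

Given $F/K$, let $H$ be the image of $\Gamma_F$ in $\Delta$ and let $R$ be
the set of embeddings whose image lies in $\Fs$. An element of $\Fb$ lies in
$F$ exactly when it lies in $\Fs$ and is fixed by $\Gamma_F$. Hence
\begin{equation}\label{E:c}
\text{condition (c) holds}\iff\text{$H$ fixes a point of $R$.}
\end{equation}

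\begin{proof}[Proof of Theorem~\textup{\ref{T:main}} for separable extensions]
Take $C=X_A$ and $D=X_B$. These curves are smooth, so (a) and (b) are
equivalent. We have $R=\Sigma$ for every $F$, so the condition on labels in
Lemma~\ref{L:marks} is vacuous. The equivalence of (b) and (c) now follows
from that lemma, \eqref{E:twist}, and~\eqref{E:c}.
\end{proof}

In general we will take $C$ and $D$ to be purely inseparable covers of $X_A$
and $X_B$ whose equations record the labels.

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}} in general]
We may assume that $K$ is imperfect of characteristic $p$. Fix
$a\in K\setminus K^p$.

\emph{From labels to vectors.}
For a suitable $e$, choose tuples $\alpha_i\in L_i^e$ whose entries generate
$L_i$ over $K$. For an element $\iota\colon L_i\to\Kb$ of $\Sigma$, put
$\alpha_\iota=\iota(\alpha_i)$. For $J\subset\Sigma$, let
$w_J\colon\Sigma\to\Kb^e$ be the function equal to $\alpha_\iota$ at
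$\iota\in J$ and to $0$ elsewhere. The group $\Gamma_K$ acts on functions by
$(\gamma w)(\iota)=\gamma(w(\gamma^{-1}\iota))$, and
$\gamma w_J=w_{\gamma J}$. By Galois descent, the $\Ks$-space of functions
$\Sigma\to(\Ks)^e$ has a basis of $d=e\,\#\Sigma$ invariant functions. Let
$v(J)\in\Kb^d$ be the coordinate vector of $w_J$ in this basis. Then
$v(\gamma J)=\gamma v(J)$, and for every $F$ we have
\begin{equation}\label{E:labels}
v(J)-v(J')\in(\Fs)^d\iff J\setminus R=J'\setminus R.
\end{equation}

\emph{From vectors to functions.}
Let $x$ be a separating element of the function field $\F_p(X)^{S_N}$. Let
$\eta$ generate a normal basis of $\F_p(X)$ over this field. After
multiplying $\eta$ by a polynomial in $x$, we may assume it is integral over
$\F_p[x]$. Put
\[
u_{i,j}=x^j\sum_{t\in S_N,\ t(1)=i}t\eta
\qquad(1\le i\le N,\ 1\le j\le d).
\]
These functions are linearly independent over $\F_p$ and satisfy
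$tu_{i,j}=u_{t(i),j}$. The elements
\[
\varphi=\sum_{i,j}v(\lambda(i))_j\,u_{i,j}
\qquad\text{and}\qquad
\psi=\sum_{i,j}v(\mu(i))_j\,u_{i,j}
\]
of $\Kb(X)$ are invariant under the $A$-twisted and $B$-twisted actions,
respectively. Because $\Fb$ and $\Fs(X)$ are linearly disjoint over $\Fs$,
an $\Fb$-linear combination of the $u_{i,j}$ lies in $\Fs(X)$ only if its
coefficients lie in $\Fs$. So by~\eqref{E:labels}, an element $t\in S_N$
satisfies $\psi-t\varphi\in\Fs(X)$ if and only if
$\mu(t(i))\setminus R=\lambda(i)\setminus R$ for all~$i$. By
Lemma~\ref{L:marks} and~\eqref{E:c}, condition (c) is therefore equivalent to:
\begin{equation}\label{E:criterion}
\text{there is a $\Gamma_F$-equivariant bijection $t\colon A\to B$ with
$\psi-t\varphi\in\Fs(X)$.}
\end{equation}

\emph{The curves.}
Choose a power $Q\ge p$ of $p$ such that $\varphi^{Q/p}$ and $\psi^{Q/p}$
lie in $\Ks(X)$; they then lie in $K(X_A)$ and $K(X_B)$, respectively. Choose
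$m$ so large that every $x^{-m}u_{i,j}$ is regular at the poles of $x$, and
that $mQ$ exceeds the degree of every branch point of $x\colon X\to\PP^1$.
Let $f\in\F_p[x]$ be monic and irreducible of degree $mQ$. All zeros of $f$
on $X$ are simple. Define covers $C\to X_A$ and $D\to X_B$ by
\[
C\colon\ y^Q=af+\varphi^Q,\qquad\qquad D\colon\ z^Q=af+\psi^Q.
\]
More precisely, we use these equations over the open set $x\ne\infty$. Over
the open set $x\ne0$ we divide them by $x^{mQ}$ and use the coordinates
$x^{-m}y$ and $x^{-m}z$. The covers are finite and flat. Since $f$ has simple
zeros, the right-hand sides are not $p$-th powers in $\Kb(X)$, so $C$ and $D$
are projective and geometrically integral.

To see that $C$ is regular, it is enough to check that $C_{\Ks}$ is. Let $P$
be a closed point of $X_{\Ks}$. Near $P$ the equation has the form
$y^Q=af_0+h^p$, where $f_0$ is $f$ or $x^{-mQ}f$ and $h\in\Ks(X)$ is regular
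at $P$. If $df_0$ does not vanish at $P$, then $C$ is smooth above $P$.
Otherwise $P$ is a zero of a nonzero differential defined over $\F_p$, so it
is defined over $\overline{\F}_p\subset\Ks$. The zeros of $f_0$ are simple,
so $f_0(P)\in\overline{\F}_p^{\,*}$. As $a$ is not a $p$-th power in $\Ks$,
neither is $af_0(P)+h(P)^p$, and so the fiber above $P$ is the spectrum of a
field. Thus a uniformizer at $P$ generates the maximal ideal at the point
above $P$. This shows that $C$ is regular, and the same argument applies
to~$D$.

\emph{The equivalences.}
Suppose (c) holds, take $t$ as in~\eqref{E:criterion}, and put
$\delta=\psi-t\varphi$. Then $\delta$ lies in $\Fs(X)$ and is invariant under
the $B$-twisted action of $\Gamma_F$, so $\delta\in F(X_B)$. Moreover
$\delta$ is regular where $x\ne\infty$, and $x^{-m}\delta$ is regular where
$x\ne0$. Since
\[
(z-\delta)^Q=t(af+\varphi^Q),
\]
the map $t$ and the substitution $y\mapsto z-\delta$ define an isomorphism
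$D_F\to C_F$. Hence (c) implies (a), which clearly implies (b).

Finally, let $\theta\colon F(C)\to F(D)$ be an $F$-isomorphism. The subfield
$F\cdot F(C)^Q$ is contained in $F(X_A)$, and it has index $Q$ in $F(C)$
because $C$ is geometrically integral. So it equals $F(X_A)$, and likewise
$F\cdot F(D)^Q=F(X_B)$. Thus $\theta$ restricts to an isomorphism
$F(X_A)\to F(X_B)$, which by~\eqref{E:twist} is given by an equivariant $t$.
From the equations we get $(z-\theta(y))^Q=(\psi-t\varphi)^Q$, and so
\[
\psi-t\varphi=z-\theta(y)\in F(D)\cap\Fb(X).
\]
This intersection is $F(X_B)$, because $1,z,\dots,z^{Q-1}$ is a basis both
of $F(D)$ over $F(X_B)$ and of $\Fb(D)$ over $\Fb(X)$.
Therefore~\eqref{E:criterion} holds, and (b) implies (c).
\end{proof}

\section{The nonexistence of smooth inseparable examples}\label{S:PAC}

\begin{proof}[Proof of Theorem~\textup{\ref{T:PAC}}]
Let $K$ be PAC, and suppose smooth curves $C$ and $D$ become isomorphic over
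a finite extension $L$. Let $L'$ be the separable closure of $K$ in $L$; it
is again PAC~\cite[Cor.~11.2.5]{FJ}. The automorphism group scheme of a
smooth curve is smooth and of finite type, so the same is true of its torsor
$\Isom(C,D)_{L'}$. A connected component that contains an $L$-point is
geometrically connected, because $L/L'$ is purely inseparable. Being smooth,
it is geometrically integral, so it has an $L'$-point. Thus
$C_{L'}\cong D_{L'}$, which proves the first statement.

For almost all elements $\gamma$ of the absolute Galois group of $\F_p(T)$,
the fixed field $K$ of $\gamma$ in $\F_p(T)^{\mathrm{sep}}$ is PAC and has
absolute Galois group $\widehat\Z$ \cite[Thms.~18.5.6 and~18.6.1]{FJ}. Take
$L=K(T^{1/p})$, which is inseparable of degree $p$, and take for $M$ any
nontrivial extension of degree prime to $p$.
\end{proof}

\section{Examples of small genus}\label{S:examples}

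In this section $n=2rs$, and $m$ is an integer with $m\equiv1\bmod2r$ and
$m\equiv-1\bmod2s$. Since $(m-1)/2$ and $(m+1)/2$ are coprime, we have
\begin{equation}\label{E:gcd}
\gcd(m-1,n)=2r\qquad\text{and}\qquad\gcd(m+1,n)=2s.
\end{equation}
Both constructions compare an element of order $n$ with its $m$-th power, up
to inversion. This device comes from~\cite[\S3]{GGHZ}. The use of a torsor
that is nontrivial at only one place comes from Clark~\cite{Clark}.

\begin{proof}[Proof of Theorem~\textup{\ref{T:genus}(a)}]
Let $E$ be any elliptic curve over the number field $K$ with $j\ne0,1728$.
We use the exact sequence of Cassels and Tate
\[
H^1(K,E)[n]\longrightarrow\bigoplus_vH^1(K_v,E)[n]
\longrightarrow\Hom(\Sel_nE,\Q/\Z),
\]
in which the second map is the sum of the local Tate
pairings~\cite[Lem.~I.6.15]{Milne}. The Selmer group
$\Sel_nE\subset H^1(K,E[n])$ is finite, so there is a finite Galois extension
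of $K$ over which $E[n]$ is rational and all Selmer classes vanish. Let $v$
be a finite place that splits completely in it. Then $E(K_v)$ has a
continuous character of order $n$, so by local duality $H^1(K_v,E)$ has an
element of order $n$. This element pairs trivially with $\Sel_nE$. Hence
there is a class $\xi\in H^1(K,E)$ of order $n$ that is trivial at every
place other than $v$.

Let $Z$ be the torsor with class $2s\xi$. This class has order $r$, so every
closed point of $Z$ has degree divisible by $r$, and $\Pic^r_Z$ has a
$K$-point. The obstruction in $\Br K$ to representing that point by a line
bundle vanishes at each place where $Z$ has a local point. It thus vanishes
away from $v$, and so is zero by reciprocity. By Riemann--Roch, $Z$ has an
effective divisor of degree $r$, which must be a single closed point. So
$2s\xi$ is split by a field $L$ of degree $r$. In the same way $2r\xi$, which
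has order $s$, is split by a field $M$ of degree $s$.

Let $C$ and $D$ be the torsors with classes $\xi$ and $m\xi$. The only
automorphisms of the elliptic curve $E$ over any field are $\pm1$, so $C_F$
and $D_F$ are isomorphic as curves if and only if $m\xi_F=\pm\xi_F$.
By~\eqref{E:gcd}, this means that $F$ splits $2r\xi$ or $2s\xi$. That holds
for $L$ and $M$, and for a finite extension $F$ it forces $r$ or $s$ to divide
$[F:K]$. Thus $L$ and $M$ are minimal isomorphism extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:genus}(b)}]
Let $K=\F_q$ have characteristic $p$, with $q\ge(rs)^2\ge36$. The Hasse
interval has length $4\sqrt q\ge2n$, so it contains two consecutive multiples
of $n$. At least one of them is not congruent to $1$ modulo $p$.
By~\cite{Rueck}, every such integer in the Hasse interval is the order of a
cyclic group $E(K)$ with $E$ ordinary. So there is an ordinary elliptic curve
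$E/K$ with a rational point $P$ of order $n$. Let $u$ be translation by $P$,
and let $H=\langle u,-1\rangle$, a dihedral group of order $2n$. Let $x$ be a
Weierstrass $x$-coordinate on $E'=E/\langle P\rangle$, viewed also as an
$H$-invariant function on $E$. We define a double cover $X\to E$ of genus
$n+1$ whose branch locus $B$ has stabilizer $H$ in $\Aut E_{\Kb}$.

If $p=2$, write $E'$ as $y^2+xy=x^3+a_2x^2+a_6$, choose
$b\in K\setminus\F_2$, and let $X$ be given by $z^2+z=bx$. The function
$w=y/x$ has a simple pole at the origin of $E'$, and $x+w^2+w$ is regular
there. So locally $bx$ is Artin--Schreier equivalent to $(b+\sqrt b)w$ plus a
regular function. It follows that $B=\langle P\rangle$, with different
exponent $2$ above each of its points, and the genus is $n+1$. The stabilizer
of $B$ is $H$, because an ordinary elliptic curve in characteristic $2$ has
only the automorphisms $\pm1$.

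If $p$ is odd, at most $25$ elements of $K$ are $x$-coordinates of points of
$E'$ killed by $4$ or by $6$. Choose another element $b=x(T)$ of $K$, and let
$X$ be given by $z^2=x-b$. Then $B$ is the preimage of $\{\pm T\}$, so
$\#B=2n$ and the genus is again $n+1$. Since $4T\ne0$, the translations that
preserve $B$ are the powers of $u$. Any $\gamma$ that preserves $B$ therefore
normalizes $\langle u\rangle$ and descends to $E'$. After composing with $-1$
if necessary, we may assume that the descended map fixes $T$ and $-T$, so
that its linear part $\zeta$ fixes $2T$. If $\zeta\ne1$, the kernel of
$1-\zeta$ is killed by $2$ or by $3$, contrary to the choice of $T$. So the
descended map is the identity and $\gamma\in H$.

Since $X$ has genus greater than $5$, the Castelnuovo--Severi inequality
shows that $\Kb(E)$ is the only genus-$1$ subfield of index $2$ in $\Kb(X)$.
Every geometric automorphism of $X$ thus induces an automorphism of $E_{\Kb}$
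that preserves $B$. As $H$ acts on $X$ by fixing $z$, we find that
$\Aut X_{\Kb}=\Aut X=H\times\Z/2\Z$.

Let $C$ and $D$ be the twists of $X$ by the cocycles that send Frobenius to
$u$ and to $u^m$. By~\cite[Lem.~2.1]{GGHZ}, they are isomorphic over
$\F_{q^d}$ if and only if $u^d$ and $u^{md}$ are conjugate, that is,
$md\equiv\pm d\bmod n$. By~\eqref{E:gcd}, this happens exactly when $r\mid d$
or $s\mid d$.
\end{proof}

\section{Group theory}\label{S:groups}

We need three lemmas on orders of automorphisms. We will use
Horo\v{s}evski\u{\i}'s theorem that an automorphism of a nontrivial finite
group $G$ has order less than $\#G$ \cite[Thm.~2]{Hor}. An \emph{affine map}
of a group $P$ is a permutation $x\mapsto b\,\alpha(x)$ with $b\in P$ and
$\alpha\in\Aut P$; we call $\alpha$ its \emph{linear part}. The affine maps
form the group $P\rtimes\Aut P$.

\begin{lemma}\label{L:orders}
Let $G$ be a finite group with a normal subgroup $N$.
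\begin{itemize}
\item[\textup{(a)}] Suppose $N$ is elementary abelian and $\sigma$ is an
affine map of $G$ whose linear part preserves $N$. Then the order of $\sigma$
is at most $\#N$ times its order on $G/N$.
\item[\textup{(b)}] The same bound holds for arbitrary $N$ if $\sigma$ is an
automorphism of $G$ that preserves $N$.
\item[\textup{(c)}] Suppose $G=P\rtimes Z$, where $P$ is a $p$-group and $Z$
has order prime to $p$ and acts faithfully on $P$. Then the order of
$\sigma\in\Aut G$ divides that of an affine map of $P$ whose linear part
differs from $\sigma|_P$ by an inner automorphism of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $N$ be an $\F_\ell$-vector space. An affine map of $N$ can be viewed
as a linear map $T$ of $N\oplus\F_\ell$ that is trivial on the quotient
$\F_\ell$. The algebra $\F_\ell[T]$ has at most $\ell\,\#N$ elements, and the
powers of $T$ lie in one fiber of its surjection onto $\F_\ell$. So $T$ has
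order at most $\#N$. In general, pass to the first power of $\sigma$ that is
trivial on $G/N$. It acts on the cosets of $N$ by affine maps with a common
linear part, say of order $e$. Each of these maps has order $e$ or $e\ell$,
so the order on $G$ is the order on a single coset.

(b) By induction we may assume that $N$ is minimal among the nontrivial
$\sigma$-stable normal subgroups. If $N$ is abelian, apply (a). Otherwise $N$
has trivial center, so an automorphism that is trivial on $G/N$ has the same
order on $G$ as on $N$. Now apply Horo\v{s}evski\u{\i}'s theorem.

(c) Complements to $P$ are conjugate, so $\sigma$ is an automorphism $\alpha$
that preserves $Z$, followed by conjugation by some $b\in P$. If we view $G$
inside $P\rtimes\Aut P$, then $\sigma$ is conjugation by
$x\mapsto b\,\alpha(x)$.
\end{proof}

For a finite group $S$, let $M(S)$ be the largest order of an automorphism of
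$S$, and let $a(S)$ be the largest order of an abelian subgroup. We quote two
consequences of the estimates of Guest, Morris, Praeger, and
Spiga~\cite[\S2, Table~3 and Lem.~2.10]{GMPS}. First, a classical simple group
$S$ over $\F_q$ whose ambient algebraic group has rank $l$ satisfies
$M(S)\ll q^l$. Second, the elements of $\Sp_{2w}(\F_p)$ have order at
most~$4p^w$.

\begin{lemma}\label{L:simple}
Every nonabelian finite simple group $S$ satisfies $M(S)\ll a(S)$.
\end{lemma}

\begin{proof}
We use the classification, and may ignore finitely many groups. For the
alternating group of degree $k\ge7$ we have
$a(S)\ge3^{\lfloor k/3\rfloor}$. Also $M(S)\le3^{k/3}$, because the order of
a permutation is at most the product of its cycle lengths.

Now let $S$ be the derived group of $\bG^\Phi$, where $\bG$ is an adjoint
simple algebraic group of rank $l$ in characteristic $\ell$ and $\Phi$ is a
Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of
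$\Phi$ on the characters of a stable maximal torus; we may assume $q\ge2$. We
show that $M(S)\ll q^l\ll a(S)$.

If $l\ge9$ then $S$ is classical, and the first estimate is the one quoted
above. The group $S$ is unitary or contains a central quotient of
$\mathrm{SL}_{l-1}(\F_q)$. In either case, block unipotent matrices give an
abelian subgroup of order at least $q^{\lfloor(l-1)/2\rfloor^2}\ge q^l$.

Suppose $l\le8$. A $\Phi$-stable torus of dimension $i$ has between $(q-1)^i$
and $(q+1)^i$ fixed points, and $[\bG^\Phi:S]\le9$, so $q^l\ll a(S)$. We claim
that every $x\in\bG^\Phi$ has order $\ll q^l$. Its semisimple part $x_s$ has
order $\ll q^l$ and its unipotent part $x_u$ has order $\ll\ell$, so we may
assume that $x_u\ne1$ and $\ell>3$. Then $\ell\le q$. The connected centralizer
of $x_s$ contains $x_u$, so it is not a torus. Its center contains $x_s$, has
dimension less than $l$, and has boundedly many components. Hence $x_s$ has
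order $\ll q^{l-1}$, and the claim follows.

The sixth power of any automorphism of $S$ has the form $x\phi$, where
$x\in\bG^\Phi\subset\bG(\F_{q^\delta})$ with $\delta\le3$, and $\phi$ is an
automorphism of the field $\F_{q^\delta}$, say of order $e$
\cite[Thm.~2.5.1]{GLS}. As $(x\phi)^e\in\bG^\Phi$, we are done if $e<6$. By
Lang's theorem $(x\phi)^e$ is conjugate in $\bG$ to an element of
$\bG(\F_{q^{\delta/e}})$. So for $e\ge6$ the claim shows that $x\phi$ has order
$\ll eq^{l/2}$. This is $\ll q^l$ because $e\le3\log_2q$.
\end{proof}

\begin{lemma}\label{L:pgroup}
Let $P$ be a finite $p$-group with a central subgroup $N\ne1$ such that $N$
and $V=P/N$ are elementary abelian. Suppose that $a(P/N')\le pW$ for every
subgroup $N'$ of index $p$ in $N$. Then every affine map $\sigma$ of $P$ whose
linear part $\alpha$ preserves $N$ has order $\ll W\,\#N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:orders}(a) we may factor out a maximal proper $\alpha$-stable
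subgroup of $N$, and so assume that $\alpha$ is irreducible on $N$. Its order
$e$ on $N$ is then prime to $p$ and less than $\#N$. Write $\sigma=tu$, where
$t$ and $u$ are the prime-to-$p$ part and the $p$-part of $\sigma$. By the
Schur--Zassenhaus theorem, after conjugating by a translation we may assume
that $t\in\Aut P$. Then $t$ commutes with $\alpha$ and fixes $\sigma(1)$
and~$u(1)$.

We have $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are the kernel and image of
$t^e-1$. Let $P_i$ be the preimage of $V_i$. By coprime action, $P_1$ is the
fixed subgroup of $t^e$. Let $n_1$ be the order of $\sigma$ on $P_1$ and $n_2$
the order of $\alpha$ on $P_2$. Both are multiples of $e$, and
$\sigma^k(x_1x_2)=\sigma^k(x_1)\alpha^k(x_2)$, so $\sigma$ has order at most
$n_1n_2/e$.

Fix $N'$. The commutator map to $N/N'$ is an alternating form on $V$ that is
preserved by $\alpha^e$ and $t^e$, so $V_1$ and $V_2$ are orthogonal. Let $w_i$
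be the largest dimension of a totally isotropic subspace of $V_i$. The
hypothesis gives $p^{w_1+w_2}\le W$. It is therefore enough to prove that
\[
n_2/e\ll p^{w_2}\qquad\text{and}\qquad n_1\ll p^{w_1}\,\#N.
\]

A power of $\alpha^e$ that is trivial on $V_2$ acts on $P_2$ by
$x\mapsto x\theta(x)$, for a $t^e$-invariant homomorphism
$\theta\colon V_2\to N$. Every such $\theta$ is trivial, so $n_2/e$ is the
order of $\alpha^e$ on $V_2$. We can embed $V_2$ in a nondegenerate symplectic
space of dimension $2w_2$, and $\alpha^e$ extends to this space by Witt's
theorem. Hence $n_2/e\le4p^{w_2}$.

Let $k=\dim V_1$, so that $w_1\le k\le2w_1$. If $k=w_1$, then
Lemma~\ref{L:orders}(a) gives $n_1\le\#P_1=p^{w_1}\#N$. So assume $k>w_1$.
We have $n_1=e\nu$, where $\nu$ is the order of $u$ on $P_1$. On $V_1$ the map
$u$ is given by a unipotent matrix of size $k+1$, so it has order at most
$pk$. Its linear part is trivial on $N$, so $\nu\le p^2k\le2w_1p^2$. This gives
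the required bound if $w_1\ge2$, if $p=2$, or if $e=1$.

There remains the case $w_1=1$, $k=2$, with $p$ odd and $e>1$. We show that
then $\nu\le p$, which suffices. The commutator subgroup of $P_1$ has order $p$
and is $\alpha$-stable, so it equals $N$, and $P_1$ is nonabelian of order
$p^3$. The fixed subgroup of $t$ meets $N$ trivially, so it has order at most
$p$. Write $u(x)=b\,\beta(x)$. This fixed subgroup contains $b$ and is
preserved by the $p$-element $\beta$, so $b^p=1$, $\beta(b)=b$, and
$u^p=\beta^p$. For $x\in P_1$ write $\beta(x)=xy$; then $\beta(y)=yz$ with
$z\in N$. Since $x^p\in N$, we have $x^p=\beta(x)^p=x^py^p$, so $y^p=1$.
Therefore $\beta^p(x)=xy^pz^{p(p-1)/2}=x$.
\end{proof}

\section{Proofs of Theorems~\ref{T:definition} and~\ref{T:genus}(c)}
\label{S:bound}

We use Nakajima's theorem~\cite{Nakajima}: in any characteristic, an abelian
group of automorphisms of a smooth curve of genus $g\ge2$ has order at most
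$4g+4$. We also use Dickson's classification~\cite[II.8.27]{Huppert}, by which
each finite subgroup of $\PGL_2(\overline{\F}_p)$ is of one of these types:
\begin{enumerate}
\item a group of order at most $60$;
\item a group with a cyclic subgroup of index at most $2$ and of order prime
to~$p$;
\item a conjugate of a group $V\rtimes Z$ of affine maps of the line, where
$V\ne0$ consists of translations and $Z$ of scalings;
\item a conjugate of $\PSL_2(\F_Q)$ or $\PGL_2(\F_Q)$, where $Q\ge4$ is a power
of $p$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\textup{\ref{T:definition}}]
Let $X$ be the base change of the curve to $\overline{\F}_p$. For a group $G$
on which the Frobenius $\sigma$ of the base field acts, let $o(G)$ be the
order of this action. We prove that $o(G)\ll g-1$ for every $\sigma$-stable
subgroup $G$ of $\Aut X$.

Let $N_0$ be maximal among the $\sigma$-stable normal subgroups of $G$ for
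which $X/N_0$ has genus $g_0\ge2$. This quotient is defined over the base
field. We have $\#N_0\,(g_0-1)\le g-1$ by Riemann--Hurwitz, and
$o(G)\le\#N_0\,o(G/N_0)$ by Lemma~\ref{L:orders}(b). So we may assume that
$N_0=1$, and also that $G\ne1$.

Suppose first that $G$ has no nontrivial abelian normal subgroup. Its socle is
then a product $S_1\times\dots\times S_k$ of nonabelian simple groups, with
trivial centralizer, so $o(G)$ is the order of $\sigma$ on the socle. On a
product of $j$ factors $S$ that $\sigma$ permutes cyclically, this order is at
most $jM(S)\le M(S)^j$. Thus $o(G)\le\prod M(S_i)$. If $k=1$, we conclude by
Lemma~\ref{L:simple} and Nakajima's theorem. If $k\ge2$, then $S_1\times S_2$
acts faithfully on $X/(S_3\cdots S_k)$. The genus $g'$ of this curve is at
least $2$, by Dickson's list and because genus-$1$ curves have solvable
automorphism groups. So $M(S_1)M(S_2)\ll a(S_1\times S_2)\ll g'-1$, and
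\[
o(G)\ll(g'-1)\,\#(S_3\cdots S_k)\le g-1.
\]

Otherwise $G$ has a minimal nontrivial $\sigma$-stable normal subgroup $N$ that
is elementary abelian. Choose it of order prime to $p$ if possible. The curve
$Y=X/N$ has genus $g_Y\le1$, and $\Gb=G/N$ acts faithfully on it and preserves
the branch locus $B$ of $X\to Y$. Let $b=\#B$. Then $b\ge1$, and
\begin{equation}\label{E:RH}
\#N\le4g+4\qquad\text{and}\qquad 2g-2\ge\#N\,(2g_Y-2+b/2).
\end{equation}

If $g_Y=1$, the point stabilizers in $\Gb$ have order at most $24$, so
$\#G\le24b\,\#N\le96(g-1)$. If $g_Y=0$ and $b\in\{3,4\}$, then $\Gb$ acts
faithfully on $B$, so $\#G\le24(4g+4)$. In both cases we are done, since
$o(G)\le\#G$.

Suppose $g_Y=0$ and $b\ge5$. Then $b\,\#N\le20(g-1)$ by~\eqref{E:RH}, so by
Lemma~\ref{L:orders}(b) we need only show that $o(\Gb)\ll b$. A subgroup of
$\Gb$ that is cyclic of order prime to $p$, or is a group of translations,
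acts freely outside at most two points, so its order is at most $b$. For types
(1) and (2) this gives $\#\Gb\ll b$. For type (3) we have
$o(\Gb)\le\#V\le b$, by Lemma~\ref{L:orders}(c) and~(a). For type (4) we have
$o(\Gb)\le M(\PSL_2(\F_Q))\ll Q\le b$.

Finally suppose $g_Y=0$ and $b\le2$. A tame cover of the line with at most two
branch points has genus $0$, so $N$ is a $p$-group. Let $G_0$ be the subgroup of
$G$, of index at most $2$, that fixes each point of $B$. Then $G_0=P\rtimes Z$,
where $Z$ is cyclic of order prime to $p$ and $P/N$ is a group of translations
of $Y$. The centralizer of $P$ in $Z$ is the largest normal subgroup of $G_0$
of order prime to $p$. By our choice of $N$ it is trivial, so $Z$ acts
faithfully on $P$.

If $b=2$, then $P=N$. If moreover $Z=1$, then $\#G\le2\#N$ and we are done.
If $Z\ne1$, the center of $G_0$ is a proper subgroup of $N$, and so is trivial
by the minimality of $N$. Then
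$o(G)=o(G_0)\le\#N$, by Lemma~\ref{L:orders}(c) and (a).

If $b=1$, then $G=G_0$, and $N$ is central in $P$ by minimality. The line has
no nontrivial \'etale covers, so the abelian cover $X\to Y$ is totally ramified
at a single point of $X$, which is fixed by $G$ and by $\sigma$. The
ramification groups $N_i$ at this point are $\sigma$-stable and normal in $G$.
So there is a $d$ such that $N_i=N$ for $i\le d$ and $N_i=1$ for $i>d$. Let
$N'$ have index $p$ in $N$ and let $g'$ be the genus of $X/N'$. The
Riemann--Hurwitz formulas for $N$ and $N'$ give
\[
2g=(d-1)(\#N-1)\qquad\text{and}\qquad2g'=(d-1)(p-1).
\]
In particular $d\ge2$ and $g'\ge1$. The group $P/N'$ acts faithfully on $X/N'$
and fixes a point. Hence $a(P/N')\le24g'$, whether $g'=1$ or $g'\ge2$. By
Lemma~\ref{L:orders}(c) and Lemma~\ref{L:pgroup} with $W=12(d-1)$,
\[
o(G)\ll(d-1)\,\#N\le4g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:genus}(c)}]
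Let $C$ and $D$ be an $(r,s)$-pair of genus $g$ over a finite field.
By~\cite[Cor.~1.6 and Thm.~1.7]{GGHZ} we have $g\ne0$, and $rs=6$ if $g=1$. So
assume $g\ge2$. There are geometric isomorphisms $f_1,f_2\colon C\to D$ whose
orbits under the Frobenius $\sigma$ have lengths exactly $r$ and $s$. Suppose
$\sigma^k$ fixes the automorphism $f_1^{-1}f_2$ of $C$. Then $\sigma^{kr}$ fixes
$f_1$, and hence $f_2$, so $s\mid k$. Symmetrically $r\mid k$.
Theorem~\ref{T:definition} now gives $rs\le c'g$.
\end{proof}

\section{Related work and remaining questions}\label{S:related}

The closest result since~\cite{GGHZ} that we know of is Bragg's realization of
every finite \'etale group scheme as the automorphism group scheme of a smooth
curve~\cite{Bragg}, which extends work of Madden and Valentini~\cite{MV}.
Combined with the dihedral construction of~\cite[\S3]{GGHZ}, it already handles
two cyclic extensions of coprime degrees over any field. What
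Lemma~\ref{L:marks} adds is a torsor whose splitting fields are governed by an
arbitrary finite Galois set. Twisting by infinitesimal group schemes, which
underlies the inseparable covers of Section~\ref{S:main}, is a known source of
regular curves that are not smooth; see for instance~\cite{Schroeer}.

For curves that satisfy the Hurwitz bound, Theorem~\ref{T:genus}(c) follows at
once from~\cite[Thm.~1.4]{GGHZ}, which shows that $rs$ divides the number of
geometric automorphisms. In positive characteristic that number can have order
of magnitude $g^4$, and the work in Sections~\ref{S:groups} and~\ref{S:bound}
is needed only because of such wild actions.

We have not found the best constant in Theorem~\ref{T:genus}(c). The pairs of
genus $1$ and $2$ over finite fields, which are analyzed in~\cite{GGHZ}, all
satisfy $rs\le4g+2$, and we do not know whether this holds in every genus.
Over finite fields with fewer than $(rs)^2$ elements, Theorem~\ref{T:main}
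gives $(r,s)$-pairs but no useful upper bound for their genus. Finally,
Theorem~\ref{T:PAC} does not decide which inseparable extensions of a field such
as $\F_p(T)$ are minimal isomorphism extensions for smooth curves of genus~$1$.

\end{document}
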